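\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
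\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$K$-theory of Bernoulli shifts]{$K$-theory of Bernoulli shifts via based tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two formulas of Chakraborty, Echterhoff, Kranz and Nishikawa for $K_*(A^{\otimes Z}\rtimes_rG)$, where $G$ satisfies the Baum--Connes conjecture with coefficients and $A$ is either finite-dimensional or a UCT algebra whose unit splits off in $K$-theory. Both isomorphisms are induced by tensor powers of $*$-homomorphisms that preserve a chosen projection. The first formula then comes down to the Cayley--Hamilton theorem. The second follows from Cuntz's description of non-equivariant $KK$-theory and a filtration by ideals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $G$ be a countable discrete group acting on a countable set $Z$, and let $A$ be a separable unital $C^*$-algebra. Permuting the factors of the minimal tensor product $A^{\otimes Z}$ defines the \emph{Bernoulli shift} action of $G$. This paper simplifies the computation of $K_*(A^{\otimes Z}\rtimes_rG)$ for groups that satisfy the Baum--Connes conjecture with coefficients \cite{BCH}, abbreviated \emph{BCC}.

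Cuntz, Echterhoff and Li \cite{CEL} treated shifts on finite alphabets, and Li \cite{Li} treated finite-dimensional algebras with a direct summand $\C$. Chakraborty, Echterhoff, Kranz and Nishikawa then obtained the two general formulas below \cite[Theorems A and B]{CEKN}. We write $\FIN(Z)$ for the $G$-set of finite subsets of $Z$, and $G_x$ for the stabilizer of a point $x$ of a $G$-set.

\begin{introtheorem}[Theorem \ref{thm-fd}]\label{intro-fd}
Suppose that $G$ satisfies BCC and that $Z$ is infinite. Let $A=M_{k_0}\oplus\dots\oplus M_{k_N}$ with $N\geq0$, and put $n=\gcd(k_0,\dots,k_N)$. There is an explicit isomorphism
\[
K_*(A^{\otimes Z}\rtimes_rG)\cong\bigoplus_{[F]\in G\backslash\FIN(Z)}\ \bigoplus_{[\omega]\in G_F\backslash\{1,\dots,N\}^F}K_*(C^*_r(G_\omega))[1/n].
\]
For $N=0$ the right-hand side is $K_*(C^*_r(G))[1/n]$.
\end{introtheorem}

\begin{introtheorem}[Theorem \ref{thm-split}, Corollary \ref{cor-UCT}]\label{intro-split}
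Suppose that $G$ satisfies BCC, that $A$ satisfies the Universal Coefficient Theorem (UCT), and that the unit map $K_*(\C)\to K_*(A)$ is split injective, with cokernel $\tilde K_*(A)$. For every separable UCT algebra $B$ with $K_*(B)\cong\tilde K_*(A)$,
\[
K_*(A^{\otimes Z}\rtimes_rG)\cong\bigoplus_{[F]\in G\backslash\FIN(Z)}K_*(B^{\otimes F}\rtimes_rG_F).
\]
Thus the left-hand side depends on $A$ only through $\tilde K_*(A)$. The summand for $F=\emptyset$ is $K_*(C^*_r(G))$. If $G$ is torsion-free and acts freely on $Z$, the other summands are $K_*(B^{\otimes F})$.
\end{introtheorem}

We also prove the more general form \cite[Theorem 2.8]{CEKN} of Theorem \ref{intro-split}, which does not assume the UCT and allows any unital algebra $A_0$ in place of $\C$.

The proofs in \cite{CEKN} rest on a non-additive power operation from $KK(A,B)$ to $KK^G(A^{\otimes F},B^{\otimes F})$, which goes back to Izumi \cite{Izumi} (see also \cite{Szabo}). It is constructed from equivariant asymptotic morphisms and equivariant Bott periodicity. Bunke \cite{Bunke} has since generalized it in the setting of stable $\infty$-categories. For Theorem \ref{intro-split}, the resulting classes for the groups $G_F$ are assembled into one $KK^G$-class, whose restrictions to finite subgroups must then be identified. Theorem \ref{intro-fd} requires two more inputs: a unital $KK$-equivalence built with the Euclidean algorithm, and a theorem of Kranz and Nishikawa \cite{KN} on Bernoulli shifts of UHF-algebras.

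Our approach is to form infinite tensor powers with respect to a projection that need not be a unit. Then $A$ can be replaced by its stabilization, where all the comparison maps can be realized by $*$-homomorphisms. Their tensor powers are automatically equivariant, so no $KK^G$-class has to be constructed. It remains to check that their finite tensor powers are isomorphisms in equivariant $K$-theory.
\begin{itemize}
\item For Theorem \ref{intro-fd}, the induced map acts on characters by tensor powers of an integer matrix of determinant $\pm n$. The Cayley--Hamilton theorem inverts it over $\Z[1/n]$, and the same identity accounts for the localization in the formula. This proof is independent of Theorem \ref{intro-split}.
\item For Theorem \ref{intro-split}, we use that Cuntz's algebra $qI$ of a $KK$-contractible algebra $I$ has a null-homotopic stabilization map. An actual homotopy can be raised to a tensor power.
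\end{itemize}
As in the earlier work, BCC enters through the Going-Down principle of \cite{CEO}. Apart from that principle, the proof of Theorem \ref{intro-fd} uses no $KK$-theory, and the proof of Theorem \ref{intro-split} uses no equivariant $KK$-theory.

Several ingredients are borrowed. Tensor products with respect to projections are classical \cite{BlackadarITP}. Kranz and Nishikawa use the analogous construction for based additive categories \cite{KN2}, and our Example \ref{ex-sum} is a variant of \cite[Lemma 2.7]{CEKN}. The comparison of a Bernoulli shift with a discrete $G$-space comes from \cite{CEL}, and tensor powers of a multiplicity matrix appear in \cite{Li}. The case of a $1\times1$ matrix in Lemma \ref{lem-CH} is the argument of \cite[Proposition 2.1]{KN}, and the last step of the proof of Theorem \ref{thm-fd} adapts ideas of that paper. The filtration in Lemma \ref{lem-ideal} is due to Izumi \cite{Izumi}, and is also used in \cite{CEKN,Bunke,KN}. We prove what we need of each of these.

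Section \ref{sec-general} introduces based tensor powers and reduces both theorems to finite groups and finite sets. Sections \ref{sec-fd} and \ref{sec-split} prove Theorems \ref{intro-fd} and \ref{intro-split}, and can be read in either order.

\section{General strategy}\label{sec-general}

All $C^*$-algebras are separable, all tensor products are minimal, and all groups and $G$-sets are countable and discrete. Let $\cK=\cK(\ell^2(\N))$. We fix a rank-one projection $e\in\cK$ and write $j\colon C\to C\otimes\cK$ for the map $c\mapsto c\otimes e$.

For a finite group $H$, put $K^H_*(D)=K_*(D\rtimes H)$. We use the standard properties of this functor (see \cite[Section 11]{Blackadar}). It is homotopy invariant and continuous, has six-term exact sequences, and takes values in modules over the representation ring $R(H)$. It is also \emph{stable}: for a non-zero $H$-Hilbert space $\cH$, Morita equivalence identifies $K^H_*(D\otimes\cK(\cH))$ with $K^H_*(D)$. If $p\in\cK(\cH)$ is an invariant projection, then $d\mapsto d\otimes p$ induces multiplication by $[p\cH]\in R(H)$ under this identification.

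We need two facts about arbitrary groups $G$. First, suppose that $G$ acts on a direct sum $\bigoplus_{\omega\in\Omega}D_\omega$ and permutes the summands according to an action on $\Omega$. Green's imprimitivity theorem (see \cite[Section 2.6]{CELY}) gives
\begin{equation}\label{eq-Green}
K_*\Bigl(\Bigl(\bigoplus_{\omega\in\Omega}D_\omega\Bigr)\rtimes_rG\Bigr)\cong\bigoplus_{[\omega]\in G\backslash\Omega}K_*(D_\omega\rtimes_rG_\omega).
\end{equation}
The second fact is the Going-Down principle.

\begin{theorem}[{\cite{CEO}, see \cite[Section 3.5]{CELY}}]\label{thm-GD}
Let $G$ satisfy BCC. If an equivariant $*$-homomorphism $D\to D'$ induces an isomorphism on $K^H_*$ for each finite subgroup $H\subseteq G$, then it induces an isomorphism $K_*(D\rtimes_rG)\cong K_*(D'\rtimes_rG)$.
\end{theorem}

For $n\geq1$, let $U_n=M_n^{\otimes\N}$ carry the trivial action. By continuity of $K$-theory, there is a natural isomorphism
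\begin{equation}\label{eq-local}
K_*((D\otimes U_n)\rtimes_rG)\cong K_*(D\rtimes_rG)[1/n],
\end{equation}
under which $d\mapsto d\otimes1$ induces the localization map.

\begin{definition}
A \emph{based algebra} $(C,p)$ is a $C^*$-algebra $C$ with a projection $p\in C$. A \emph{based map} is a $*$-homomorphism that preserves the chosen projections. For a $G$-set $Z$, put
\[
(C,p)^{\otimes Z}=\varinjlim_{S\in\FIN(Z)}C^{\otimes S},
\]
where $C^{\otimes\emptyset}=\C$ and the connecting map for $S\subseteq S'$ is $x\mapsto x\otimes p^{\otimes S'-S}$. The relabelling maps $C^{\otimes S}\to C^{\otimes gS}$ define an action of $G$, and a based map $f$ induces an equivariant $*$-homomorphism $f^{\otimes Z}$.
\end{definition}

\begin{example}\label{ex-sum}
For unital $A$, the algebra $(A,1)^{\otimes Z}$ is the Bernoulli shift $A^{\otimes Z}$. For unital $A_0$ and arbitrary $B$, we have
\begin{equation}\label{eq-sum}
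(A_0\oplus B,1_{A_0})^{\otimes Z}=\bigoplus_{F\in\FIN(Z)}A_0^{\otimes Z-F}\otimes B^{\otimes F}\eqqcolon\cJ^Z_{A_0,B}.
\end{equation}
Indeed, $(A_0\oplus B)^{\otimes S}$ is the direct sum of the algebras $A_0^{\otimes S-F}\otimes B^{\otimes F}$ for $F\subseteq S$, and the connecting maps preserve the index $F$.
\end{example}

\begin{proposition}\label{prop-reduce}
Let $f\colon(C,p)\to(C',p')$ be a based map and let $n\geq1$. Assume that $f^{\otimes S}$ induces an isomorphism on $K^H_*(-)[1/n]$ for all finite groups $H$ and finite $H$-sets $S$. If $G$ satisfies BCC, then $f^{\otimes Z}$ induces an isomorphism on $K_*(-\rtimes_rG)[1/n]$ for every $G$-set $Z$.
\end{proposition}

\begin{proof}
For a finite subgroup $H\subseteq G$, the $H$-invariant sets are cofinal in $\FIN(Z)$. By continuity, $f^{\otimes Z}$ induces an isomorphism on $K^H_*(-)[1/n]$. Now apply Theorem \ref{thm-GD} to $f^{\otimes Z}\otimes\id_{U_n}$ and use \eqref{eq-local}.
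\end{proof}

The range of $e^{\otimes S}$ is the trivial representation. By stability, the hypothesis of Proposition \ref{prop-reduce} therefore holds for $j\colon(A,1)\to(A\otimes\cK,1\otimes e)$ and every $n$. In each of the next two sections we map a simpler based algebra into $(A\otimes\cK,1\otimes e)$.

\section{Finite-dimensional algebras}\label{sec-fd}

Let $X$ be a non-empty finite set and let $f\colon C(X)\to C(X,\cK)$ be a $*$-homomorphism. Denote by $W_{yx}$ the range of the projection $f(\delta_x)(y)$, and by $M=(\dim W_{yx})_{y,x\in X}$ the multiplicity matrix of $f$.

Let $H$ be a finite group and $S$ a finite $H$-set. By stability, both $C(X)^{\otimes S}$ and $C(X,\cK)^{\otimes S}$ have $K^H_1=0$, and for both $K^H_0$ is the Grothendieck group
\[
\Lambda=\bigoplus_{[\xi]\in H\backslash X^S}R(H_\xi)
\]
of $H$-vector bundles over the finite set $X^S$. Here an invariant projection corresponds to its range bundle. So $f^{\otimes S}$ induces the endomorphism $T$ of $\Lambda$ given on bundles by
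\begin{equation}\label{eq-T}
(TE)_\eta=\bigoplus_{\xi\in X^S}\Bigl(\bigotimes_{s\in S}W_{\eta(s)\xi(s)}\Bigr)\otimes E_\xi,\qquad\eta\in X^S.
\end{equation}

\begin{lemma}\label{lem-CH}
Let $S/h$ be the set of cycles of $h\in H$ on $S$, and put
\[
P(t)=\prod_{h\in H}\det\bigl(t-M^{\otimes S/h}\bigr)\in\Z[t].
\]
Then $P(T)=0$. In particular, if $|\det M|=n\geq1$, then $f^{\otimes S}$ induces an isomorphism on $K^H_*(-)[1/n]$.
\end{lemma}

\begin{proof}
The fixed point set of $h$ in $X^S$ is $X^{S/h}$. Define
\[
\chi_h\colon\Lambda\to C(X^{S/h}),\qquad\chi_h(E)(\xi)=\tr(h\mid E_\xi).
\]
These maps are jointly injective, because characters determine representations.

We compute the trace of $h$ on \eqref{eq-T} at a fixed point $\eta$. Only the summands with $h\xi=\xi$ contribute. In such a summand, $h$ cyclically permutes the factors that belong to a cycle $c\in S/h$, and all these factors equal $W_{\eta(c)\xi(c)}$. A cyclic shift on $W^{\otimes l}$ has trace $\dim W$, as one sees by counting fixed basis tensors. Hence
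\[
\chi_h(TE)(\eta)=\sum_{\xi\in X^{S/h}}\Bigl(\prod_{c\in S/h}M_{\eta(c)\xi(c)}\Bigr)\chi_h(E)(\xi),
\]
that is, $\chi_h\circ T=M^{\otimes S/h}\circ\chi_h$. The Cayley--Hamilton theorem gives $\chi_h\circ P(T)=0$ for all $h$, so $P(T)=0$.

Up to sign, $P(0)$ is a power of $\det M$. If $|\det M|=n$, the equation $P(T)=0$ thus exhibits an inverse of $T$ on $\Lambda[1/n]$ as a polynomial in $T$.
\end{proof}

\begin{theorem}[Theorem \ref{intro-fd}]\label{thm-fd}
Let $G$ satisfy BCC and let $Z$ be an infinite $G$-set. Let $A=M_{k_0}\oplus\dots\oplus M_{k_N}$ with $N\geq0$, and put $n=\gcd(k_0,\dots,k_N)$. Then
\[
K_*(A^{\otimes Z}\rtimes_rG)\cong\bigoplus_{[F]\in G\backslash\FIN(Z)}\ \bigoplus_{[\omega]\in G_F\backslash\{1,\dots,N\}^F}K_*(C^*_r(G_\omega))[1/n].
\]
\end{theorem}

\begin{proof}
Put $X=\{0,\dots,N\}$ and $k=(k_0,\dots,k_N)$. The primitive vector $k/n$ is the first column of a matrix in $\GL(N+1,\Z)$. Its entries are positive, so by adding multiples of it we can make the other columns non-negative. Multiplying the first column by $n$, we obtain a non-negative integer matrix $M$ with first column $k$ and $|\det M|=n$.

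Identify $A\otimes\cK$ with $C(X,\cK)$. The projection $p_0=1\otimes e$ has rank vector $k$. Extend it to a family $p_0,\dots,p_N$ of mutually orthogonal projections whose rank vectors are the columns of $M$. Setting $f(\delta_x)=p_x$ gives based maps
\[
(C(X),\delta_0)\xrightarrow{\ f\ }(A\otimes\cK,1\otimes e)\xleftarrow{\ j\ }(A,1).
\]
By \eqref{eq-sum}, we have $(C(X),\delta_0)^{\otimes Z}=C_0(\Omega)$ for the discrete $G$-set $\Omega=\bigsqcup_{F\in\FIN(Z)}\{1,\dots,N\}^F$. Lemma \ref{lem-CH} and Proposition \ref{prop-reduce} now give an isomorphism
\[
(j^{\otimes Z})_*^{-1}\circ(f^{\otimes Z})_*\colon K_*(C_0(\Omega)\rtimes_rG)[1/n]\xrightarrow{\ \cong\ }K_*(A^{\otimes Z}\rtimes_rG)[1/n].
\]
By \eqref{eq-Green}, its domain is the direct sum in the statement.

It remains to show that $n$ already acts invertibly on $K_*(A^{\otimes Z}\rtimes_rG)$. By \eqref{eq-local} and Theorem \ref{thm-GD}, applied to $A^{\otimes Z}\to A^{\otimes Z}\otimes U_n$, it suffices to prove this for $K^H_*(A^{\otimes Z})$ with $H\subseteq G$ finite. As $Z$ is infinite, infinitely many of its $H$-orbits are isomorphic to a single orbit $S$. Put $V=(\C^n)^{\otimes S}$ and $v=[V]\in R(H)$. Since $M_n$ is a tensor factor of $A$, there is an $H$-algebra $D$ with $A^{\otimes Z}\cong D\otimes\End(V)^{\otimes\N}$ equivariantly. By stability and continuity,
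\[
K^H_*(A^{\otimes Z})\cong\varinjlim\bigl(K^H_*(D)\xrightarrow{\ v\ }K^H_*(D)\xrightarrow{\ v\ }\cdots\bigr),
\]
and $v$ acts invertibly on this module. Lemma \ref{lem-CH} for the $1\times1$ matrix $(n)$ says that $\prod_{h\in H}(v-n^{|S/h|})=0$. Hence $n$ divides $v^{|H|}$ in $R(H)$, and so $n$ acts invertibly as well.
\end{proof}

\section{Algebras with a split unit}\label{sec-split}

For a $C^*$-algebra $C$, let $C*C$ be the full non-unital free product, with inclusions $i_1,i_2\colon C\to C*C$. Let $qC$ be the kernel of the fold map $\nabla=\id*\id\colon C*C\to C$, and let $\pi\colon qC\to C$ be the restriction of $\id*0$. We use Cuntz's description of $KK$-theory.

\begin{theorem}[{\cite{Cuntz}}]\label{thm-Cuntz}
The map $\pi$ is a $KK$-equivalence. The assignment $\psi\mapsto[j]^{-1}\circ[\psi]\circ[\pi]^{-1}$ is a bijection from the homotopy classes of $*$-homomorphisms $qC\to C'\otimes\cK$ onto $KK(C,C')$.
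\end{theorem}

By a \emph{power functor} we mean a functor on $C^*$-algebras of the form
\[
\cP(C)=K^H_*(C^{\otimes S}\otimes D),
\]
where $H$ is a finite group, $S$ is a non-empty finite $H$-set and $D$ is an $H$-algebra. A power functor is homotopy invariant, since the pointwise tensor power of a homotopy is an equivariant homotopy. It sends zero maps to zero, and by stability it sends $j$ to an isomorphism. We call a $C^*$-algebra \emph{negligible} if every power functor vanishes on it.

\begin{lemma}\label{lem-ideal}
Let $0\to I\to E\xrightarrow{\rho}Q\to0$ be an extension with a completely positive section $\sigma$. If $I$ is negligible, then $\cP(\rho)$ is an isomorphism for every power functor $\cP$.
\end{lemma}

\begin{proof}
The extension stays exact after tensoring with any $C^*$-algebra $C$, because $(\id-\sigma\rho)\otimes\id_C$ maps $E\otimes C$ into $I\otimes C$ and is the identity on $\ker(\rho\otimes\id_C)$.

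Let $\cP$ be given by $H$, $S$ and $D$. For $F\subseteq S$ and $m\geq0$, consider the ideals
\[
J_F=I^{\otimes F}\otimes E^{\otimes S-F}\otimes D,\qquad R_m=\sum_{|F|=m}J_F
\]
of $R_0=E^{\otimes S}\otimes D$. The $R_m$ are $H$-invariant and decreasing, and $R_{|S|+1}=0$. Since $J_FJ_{F'}\subseteq J_{F\cup F'}$, the ideals $J_F$ with $|F|=m$ are mutually orthogonal modulo $R_{m+1}$, and they satisfy
\[
J_F\cap R_{m+1}=J_FR_{m+1}=\sum_{s\in S-F}J_{F\cup\{s\}}.
\]
By exactness, applied to one factor at a time, this sum is the kernel of $J_F\to I^{\otimes F}\otimes Q^{\otimes S-F}\otimes D$. Therefore
\begin{equation}\label{eq-layers}
R_m/R_{m+1}\cong\bigoplus_{|F|=m}I^{\otimes F}\otimes Q^{\otimes S-F}\otimes D.
\end{equation}
By \eqref{eq-Green}, the group $K^H_*(R_m/R_{m+1})$ is a direct sum of groups of the form $K^{H_F}_*(I^{\otimes F}\otimes Q^{\otimes S-F}\otimes D)$. For $m\geq1$ these are values of power functors at $I$, so they vanish. The six-term sequences give $K^H_*(R_1)=0$. Hence $R_0\to R_0/R_1=Q^{\otimes S}\otimes D$ induces an isomorphism on $K^H_*$.
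\end{proof}

The next statement is the $K$-theoretic consequence of Izumi's power operation (see \cite[Theorem 2.1]{Izumi}, \cite[Lemma 2.4]{CEKN}). We obtain it without that operation, by applying Lemma \ref{lem-ideal} twice.

\begin{proposition}\label{prop-KK}
If a $*$-homomorphism $f\colon C\to C'$ is a $KK$-equivalence, then $\cP(f)$ is an isomorphism for every power functor $\cP$.
\end{proposition}

\begin{proof}
We first show that an algebra $I$ which is $KK$-equivalent to $0$ is negligible. Since $KK(I,qI)=0$, Theorem \ref{thm-Cuntz} shows that $j\colon qI\to qI\otimes\cK$ is homotopic to zero. Each power functor sends this map both to an isomorphism and to zero, so $qI$ is negligible. By Lemma \ref{lem-ideal} for the split extension
\[
0\to qI\to I*I\xrightarrow{\ \nabla\ }I\to0,
\]
the map $\cP(\nabla)$ is an isomorphism. As $\nabla i_1=\nabla i_2$, it follows that $\cP(i_1)=\cP(i_2)$. Composing with $\cP(\id*0)$ gives $\id_{\cP(I)}=0$, so $I$ is negligible.

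Now consider the mapping cylinder
\[
E=\{(c,\gamma)\in C\oplus C([0,1],C'):\gamma(0)=f(c)\}.
\]
The map $f$ is the homotopy equivalence $C\to E$ given by constant paths, followed by the surjection $\rho(c,\gamma)=\gamma(1)$. The latter has the completely positive section $c'\mapsto(0,(tc')_{t\in[0,1]})$. Its kernel is the mapping cone of $f$, which is $KK$-equivalent to $0$ by the Puppe sequence \cite[Section 19.4]{Blackadar}, and hence negligible. By Lemma \ref{lem-ideal}, $\cP(\rho)$ is an isomorphism, and so is $\cP(f)$.
\end{proof}

\begin{theorem}[Theorem \ref{intro-split}, general form]\label{thm-split}
Let $\iota\colon A_0\to A$ be a unital $*$-homomorphism of unital $C^*$-algebras. Suppose that $B$ and $\phi\in KK(B,A)$ are such that $\iota\oplus\phi\in KK(A_0\oplus B,A)$ is invertible. If $G$ satisfies BCC, then for every $G$-set $Z$,
\begin{align*}
K_*(A^{\otimes Z}\rtimes_rG)&\cong K_*(\cJ^Z_{A_0,B}\rtimes_rG)\\
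&\cong\bigoplus_{[F]\in G\backslash\FIN(Z)}K_*\bigl((A_0^{\otimes Z-F}\otimes B^{\otimes F})\rtimes_rG_F\bigr).
\end{align*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-Cuntz}, $\phi$ is represented by a $*$-homomorphism $\psi\colon qB\to A\otimes\cK$. After conjugating by an isometry of $\ell^2(\N)$ with range projection $1-e$, we may assume that the image of $\psi$ is orthogonal to $1\otimes e$. Then $\theta(a,b)=\iota(a)\otimes e+\psi(b)$ is a $*$-homomorphism, and we have based maps
\begin{equation}\label{eq-zigzag}
(A_0\oplus B,1_{A_0})\xleftarrow{\id\oplus\pi}(A_0\oplus qB,1_{A_0})\xrightarrow{\theta}(A\otimes\cK,1\otimes e)\xleftarrow{j}(A,1).
\end{equation}
All three are $KK$-equivalences, since $[\theta]=[j]\circ(\iota\oplus\phi)\circ[\id\oplus\pi]$. By Proposition \ref{prop-KK}, they satisfy the hypothesis of Proposition \ref{prop-reduce} with $n=1$, the case $S=\emptyset$ being trivial. So their tensor powers over $Z$ induce isomorphisms on $K_*(-\rtimes_rG)$. The theorem now follows from \eqref{eq-sum} and \eqref{eq-Green}.
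\end{proof}

\begin{corollary}[Theorem \ref{intro-split}]\label{cor-UCT}
Let $G$ satisfy BCC and let $Z$ be a $G$-set. Let $A$ and $B$ satisfy the UCT, with $A$ unital. If the unit map $K_*(\C)\to K_*(A)$ is split injective with cokernel isomorphic to $K_*(B)$, then
\[
K_*(A^{\otimes Z}\rtimes_rG)\cong\bigoplus_{[F]\in G\backslash\FIN(Z)}K_*(B^{\otimes F}\rtimes_rG_F).
\]
If $G$ is torsion-free and acts freely on $Z$, then $G_F$ is trivial for $F\neq\emptyset$.
\end{corollary}

\begin{proof}
Between UCT algebras, every graded homomorphism of $K$-groups lifts to a $KK$-class, and every lift of an isomorphism is invertible \cite[Section 23]{Blackadar}. Choose $\phi\in KK(B,A)$ that maps $K_*(B)$ isomorphically onto a complement of $\Z[1_A]$, and apply Theorem \ref{thm-split} with $A_0=\C$. In the last assertion, $G_F$ acts freely on the non-empty finite set $F$, so it is finite and hence trivial.
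\end{proof}

Every countable $\Z/2$-graded abelian group is the $K$-theory of a UCT algebra \cite[Section 23.10]{Blackadar}, so a suitable $B$ always exists. This completes the proof of Theorem \ref{intro-split}.

The statement of \cite[Theorem 2.8]{CEKN} also asserts that the comparison comes from a class in $KK^G$. The formulas above do not need this, but it follows from the same argument and the formal properties of equivariant $KK$-theory, for which we refer to \cite{Kasparov} and \cite[Sections 2 and 3]{MN}.

\begin{proposition}\label{prop-class}
Let $\iota$ and $\phi$ be as in Theorem \ref{thm-split}, let $G$ be any countable group and let $Z$ be a $G$-set. There is a class in $KK^G(\cJ^Z_{A_0,B},A^{\otimes Z})$ that induces an isomorphism on $K^H_*$ for every finite subgroup $H\subseteq G$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-KK} and continuity, the tensor powers over $Z$ of the maps in \eqref{eq-zigzag} induce isomorphisms on each $K^H_*$. It suffices to invert the two that point to the left in $KK^G$. The map $j^{\otimes Z}$ has the form $a\mapsto a\otimes p$, where $p$ is the projection onto a fixed vector of a $G$-Hilbert space, so it is invertible. By \eqref{eq-sum},
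\[
(\id\oplus\pi)^{\otimes Z}=\bigoplus_{[F]\in G\backslash\FIN(Z)}\Ind_{G_F}^G\bigl(\id_{A_0^{\otimes Z-F}}\otimes\pi^{\otimes F}\bigr).
\]
Pulling back along $G_F\to\Sym(F)$, tensoring, inducing and taking countable direct sums all preserve equivariant $KK$-equivalences. So it is enough to invert $\pi^{\otimes F}$ in $KK^{\Sym(F)}$.

By the Yoneda lemma, this follows from Proposition \ref{prop-KK} with the functors $K^H_*$ replaced by the functors $KK^H_*(Y,-)$, where $Y$ ranges over all $H$-algebras. We check that the proofs of Lemma \ref{lem-ideal} and Proposition \ref{prop-KK} apply to these. They are homotopy invariant and stable. For finite groups $L\subseteq H$, the isomorphism $KK^H_*(Y,\Ind_L^HD)\cong KK^L_*(Y,D)$ replaces \eqref{eq-Green}. Finally, they have six-term sequences for extensions with an equivariant, contractive, completely positive section. In terms of \eqref{eq-layers}, the map
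\[
\tau=\sum_{|F|=m}\id^{\otimes F}\otimes\sigma^{\otimes S-F}\otimes\id_D
\]
is a completely positive section of $R_m\to R_m/R_{m+1}$. It can be replaced by a contractive one,\footnote{Let $(u_i)$ be an approximate unit of the quotient, and put $c_i=\max(1,\tau(u_i^2))^{-1/2}$ in the unitization of $R_m$. Then $x\mapsto c_i\tau(u_ixu_i)c_i$ is a contractive completely positive lift of $x\mapsto u_ixu_i$. On a separable algebra, the maps that admit such a lift are closed under point-norm limits \cite[Theorem 6]{Arveson}, so the identity admits one.} which becomes equivariant after averaging over $H$.
\end{proof}

\end{document}
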